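# Deformations of Π-symmetric flag supermanifolds and Murphy's law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flag manifolds are rigid, but Onishchik discovered that Manin's Π-symmetric super-Grassmannians are not. I determine all small deformations of the supermanifolds of Π-symmetric flags of length $r$ in $\mathbb C^{n|n}$, for $n\ge5$ and apart from three degenerate types of flags. The Kuranishi space is the scheme of $n$-dimensional modules over Clifford algebras with $r$ generators. The deformations are quotients of one rigid supermanifold, and they are classified by the corresponding modules. It follows that, already for $r=6$, every singularity defined over $\mathbb Q$ occurs on these Kuranishi spaces, up to a smooth factor. The proof rests on a closed formula for all the groups $H^q(M,\Omega^p\otimes\Theta)$, where $M$ is any flag manifold of type $A$, $D$ or $E$.

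**Contents**

1. Introduction
2. Generalities about supermanifolds and their deformations
3. Vector-valued forms on flag manifolds
4. Tangent sheaf of the Π-symmetric flag supermanifold
5. Classification of deformations
6. Applications to singularities of Kuranishi spaces

## 1. Introduction

A basic property of flag manifolds is their rigidity, proved by Bott [2]. Manin [15] constructed four series of flag supermanifolds, and one would like to know what becomes of Bott's theorem for them. In three of the series, large classes of super-Grassmannians were shown to be rigid by Onishchik and Serov (see [16, §6]), and Vishnyakova [20] treated longer flags in the general linear series. The Π-symmetric series is different. Onishchik [16] found that the Π-symmetric super-Grassmannian of $s|s$-dimensional subspaces of $\mathbb C^{n|n}$, where $2\le s\le n-2$, has an $n^2|(n^2-1)$-dimensional space of infinitesimal deformations, and he included it in a one-parameter family. As far as I know, it remained open which of the other directions are integrable, and what happens for longer flags. Recent work on non-split supermanifolds, such as [5], [6], [9], is concerned with obstructions to splitting.

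In this paper, I describe all small deformations of a Π-symmetric flag supermanifold $X$ of flags of length $r$ in $\mathbb C^{n|n}$. Let $C_{r,n}$ be the scheme of $r$-tuples $b=(b_1,\dots,b_r)$ of $n\times n$ matrices such that all the anticommutators $b_ib_j+b_jb_i$ are scalar. Its points are modules over Clifford algebras, possibly degenerate ones. I construct an explicit family $X_b$ over a Zariski open neighborhood of $0$ in $C_{r,n}$ and prove that it is the Kuranishi family of $X$; odd parameters are also included. Apart from the duality of flags, $X_b$ and $X_{b'}$ are isomorphic only if $b$ and $b'$ are conjugate (Theorem 5.4). For a Grassmannian, the Kuranishi space has $\lfloor n/2\rfloor+1$ irreducible components, and Onishchik's family is the smallest of them.

For longer flags, Bott's theorem fails as badly as possible. The Kuranishi spaces of arbitrarily small deformations of these homogeneous supermanifolds have, up to smooth factors, all singularities defined over $\mathbb Q$ (Theorem 6.3). This is Murphy's law in the sense of Vakil [18].

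The main tool is a calculation of $H^q(M,\Omega^p\otimes\Theta)$ for all $p,q$ and all flag manifolds $M$ of types $A,D,E$ (Theorem 3.5). In [16], these groups were studied for Hermitian symmetric spaces and $q\le2$. The formula corrects one entry of the tables given there. As a result, several supermanifolds of [16] turn out to be rigid (Corollary 3.8).

The idea of deforming a quotient by means of a homomorphism is borrowed from Ghys's work [11] on $\mathrm{SL}_2(\mathbb C)/\Gamma$; here an odd vector group takes the place of $\Gamma$. Section 3 uses Demazure's method [8], in the spirit of Broer [3]. Section 6 combines Vakil's theorem with the correspondence of [1] and with an analysis of weights similar to that of Jelisiejew [13].

I do not treat $n\le4$, nor flags whose successive quotients have dimensions $(1,\dots,1)$, $(1,n-1)$ or $(1,1,n-2)$, up to order. For the type $(1,n-1)$, see [16, §6].

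## 2. Generalities about supermanifolds and their deformations

### 2.1. Notation

Supermanifolds are complex analytic. For a supermanifold $X=(M,\mathcal O)$, we denote by $\mathcal T$ the tangent sheaf and by $\mathcal J$ the ideal generated by the odd functions. The *retract* of $X$ is $(M,\bigoplus\mathcal J^p/\mathcal J^{p+1})$, and $X$ is *split* if it is isomorphic to its retract. The sheaves of holomorphic forms and of vector fields on $M$ are $\Omega=\bigoplus\Omega^p$ and $\Theta$.

### 2.2. The Kuranishi superspace

A compact supermanifold $X$ has a semiuniversal deformation [17]. Its base is the *Kuranishi superspace*. The tangent superspace of this germ is $H^1(X,\mathcal T)$, and the quadratic parts of its equations are the components of the primary obstruction $[\zeta,\zeta]\in H^2(X,\mathcal T)$. Setting the odd coordinates equal to zero, we get the *Kuranishi space*, which governs deformations over ordinary complex spaces.

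Two germs *have the same singularity type* if their completed local rings become isomorphic after adjoining finitely many formal variables to each. A formally smooth morphism of deformation functors preserves the singularity type of their semiuniversal bases.

**2.3. Lemma (A criterion of semiuniversality).** *Let $\mathcal K\subset H^1(X,\mathcal T)$ be the cone defined by $[\zeta,\zeta]=0$. A deformation of $X$ over $(\mathcal K,0)$ whose Kodaira–Spencer mapping is $\pm\mathrm{id}$ is semiuniversal.*

*Proof.* Let $(A,\mathfrak m)$ be the superalgebra of formal functions on $H^1(X,\mathcal T)$. Let $J$ and $I$ be the ideals of $\mathcal K$ and of the Kuranishi superspace. The classifying homomorphism $A/I\to A/J$ lifts to an automorphism of $A$ with linear part $\pm\mathrm{id}$. Applying it, we may assume that $I\subset J$, and we still have $I+\mathfrak m^3=J+\mathfrak m^3$. As $J$ is generated by quadrics, $J\cap\mathfrak m^3=\mathfrak mJ$. Hence $J=I+\mathfrak mJ$, and $I=J$ by Nakayama's lemma. ∎

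### 2.4. Odd principal bundles

Let $\eta_1,\dots,\eta_r$ be odd vector fields on a supermanifold $\widetilde X$, linearly independent at every point, with $[\eta_i,\eta_j]=0$ for all $i,j$. Then the functions killed by all $\eta_i$ define a supermanifold $X$. The projection $\pi:\widetilde X\to X$ is a principal $\mathbb C^{0|r}$-bundle: locally, there are odd fiber coordinates $\theta_i$ with $\eta_i\theta_j=\delta_{ij}$.

Indeed, if $\theta$ is an odd coordinate such that $u=\eta_1\theta$ is invertible, then $\theta_1=\theta/u$ satisfies $\eta_1\theta_1=1$. The identity $f=\eta_1(\theta_1f)+\theta_1\eta_1f$ gives $\mathcal O=\ker\eta_1\oplus\theta_1\ker\eta_1$ and $\ker\eta_1\simeq\mathcal O/(\theta_1)$. One continues by induction. The same argument works in families over any base.

Principal $\mathbb C^{0|r}$-bundles over $X$ are classified by $r$-tuples of odd classes $h_i\in H^1(X,\mathcal O)$. The class $h_i$ is represented by the differences of the local functions $\theta_i$.

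**2.5. Lemma (Cohomology of the total space).** *Let $\mathcal E$ be a locally free sheaf on $X$, and let $S^k$ be the space of polynomials of degree $k$ in $r$ commuting variables. Suppose that the mapping $S^k\otimes H^0(X,\mathcal E)\to H^k(X,\mathcal E)$, given by multiplication by the $h_i$, is bijective for $k=1$ and injective for $k=2$. Then $H^0(\widetilde X,\pi^*\mathcal E)=H^0(X,\mathcal E)$ and $H^1(\widetilde X,\pi^*\mathcal E)=0$.*

*Proof.* The $h_i$ commute, being odd classes of degree 1. Filter $\pi_*\pi^*\mathcal E$ by the degree in the $\theta_i$. The resulting spectral sequence has first term $\bigwedge(\theta_1,\dots,\theta_r)\otimes H^\bullet(X,\mathcal E)$ and differential $\pm\sum h_i\,\partial/\partial\theta_i$. This complex coincides with the Koszul complex $\bigwedge(\theta)\otimes S^\bullet\otimes H^0(X,\mathcal E)$ in cohomological degrees 0 and 1, and contains it in degree 2. So its cohomology is $H^0(X,\mathcal E)$ in degree 0 and vanishes in degree 1. ∎

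## 3. Vector-valued forms on flag manifolds

### 3.1. Flag manifolds and homogeneous vector bundles

Let $G$ be a simply connected simple group of type $A$, $D$ or $E$, with Lie algebra $\mathfrak g$. Let $\delta$ be the highest root, $\rho$ the half-sum of the positive roots, $|\alpha|$ the height of a positive root $\alpha$, and $\langle\lambda,\alpha\rangle=2(\lambda,\alpha)/(\alpha,\alpha)$.

Let $P$ be a proper parabolic subgroup containing the negative Borel subgroup $B_-$. Put $M=G/P$ and $F=G/B_-$. Let $o\in M$ be the base point, and $\Delta_M$ the set of positive roots that are weights of $T_oM$. Denote by $\mathcal L_\lambda$ the homogeneous line bundle with fiber of weight $\lambda$.

Let $W(t)$, $W_P(t)$ and $W_\delta(t)$ be the sums of $t^{\ell(w)}$ over the Weyl group of $G$, that of $P$, and the stabilizer of $\delta$, respectively. Put $E(t)=\sum t^{\nu_i}$, where the $\nu_i$ are the exponents of $\mathfrak g$. The number of roots of height $k\ge1$ equals the number of exponents $\ge k$ (see [14]). Therefore,
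$$E(t)=\operatorname{rk}\mathfrak g+(t-1)\sum_{\alpha>0}t^{|\alpha|-1}.\tag{1}$$

For a homogeneous bundle $\mathcal E$, put
$$H^{p,q}(M,\mathcal E)=H^q(M,\Omega^p\otimes\mathcal E),\qquad \chi(\mathcal E)=\sum_{p,q}(-1)^{p+q}\,[H^{p,q}(M,\mathcal E)]\,t^p .$$
The polynomial $\chi(\mathcal E)$ has coefficients in the representation ring of $G$ and is additive in exact sequences. Recall that $H^{p,q}(M)=0$ for $p\ne q$, that $G$ acts trivially on $H^{p,p}(M)$, and that $\chi(\mathcal O_M)=W(t)/W_P(t)$.

We use Bott's theorem [2] in the following form. An irreducible homogeneous bundle with highest weight $\Lambda$ is acyclic unless $\Lambda+\rho=w(\mu+\rho)$ with $\mu$ dominant. In that case, its cohomology is the irreducible module with highest weight $\mu$, placed in degree $\ell(w)$.

**3.2. Lemma (Leray–Hirsch).** *For the projection $\pi:F\to M$ and a homogeneous bundle $\mathcal E$ on $M$,*
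$$H^{p,q}(F,\pi^*\mathcal E)\simeq\bigoplus_kH^{p-k,q-k}(M,\mathcal E)\otimes H^{k,k}(P/B_-).$$

*Proof.* The cohomology of $P/B_-$ is generated by the Chern classes of the $\mathcal L_\lambda$, so a basis of it lifts to $F$. Multiplication by the lifts gives a morphism $\bigoplus_k\Omega_M^{p-k}\otimes H^{k,k}(P/B_-)[-k]\to R\pi_*\Omega^p_F$. The filtration of $\Omega_F^p$ with quotients $\pi^*\Omega_M^{p-k}\otimes\Omega^k_{F/M}$ shows that this is an isomorphism. Now tensor with $\mathcal E$. ∎

For a simple root $\beta$, let $\pi:F\to F_\beta$ be the corresponding $\mathbb P^1$-bundle. We have the exact sequence
$$0\to\pi^*\Omega^p_{F_\beta}\to\Omega^p_F\to\pi^*\Omega^{p-1}_{F_\beta}\otimes\mathcal L_{-\beta}\to0.\tag{2}$$
Put $k=\langle\lambda,\beta\rangle$. If $k=-1$, then $R\pi_*\mathcal L_\lambda=0$. If $k\ge0$, then $R^1\pi_*\mathcal L_{\lambda-(k+1)\beta}\simeq\pi_*\mathcal L_\lambda$, and the other direct images of these two bundles vanish [8].

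**3.3. Lemma (Reflection).** *If $\beta$ is simple and $\langle\lambda,\beta\rangle=1$, then $H^{p,q}(F,\mathcal L_\lambda)\simeq H^{p+1,q+1}(F,\mathcal L_{\lambda-\beta})$ for all integers $p,q$.*

*Proof.* Tensor (2) with $\mathcal L_\lambda$. The right-hand term becomes acyclic, so the first group is $H^{p,q}(F_\beta,\pi_*\mathcal L_\lambda)$. Now tensor (2), for $p+1$, with $\mathcal L_{\lambda-\beta}$. The left-hand term becomes acyclic, so the second group is $H^{p,q}(F_\beta,R^1\pi_*\mathcal L_{\lambda-2\beta})$. The two coefficient bundles are isomorphic. ∎

**3.4. Proposition (Line bundles of positive roots).** *Let $\alpha$ be a positive root. The module $H^{p,q}(F,\mathcal L_\alpha)$ is a multiple of $\mathfrak g$ if $q=p$, is trivial if $q=p-1$, and is zero otherwise. Moreover,*
$$\chi(\mathcal L_\alpha)=t^{|\delta|-|\alpha|}\,W_\delta(t)\,([\mathfrak g]-E(t)).$$

*Proof.* Since $\mathfrak g$ is simply laced, $\alpha$ is obtained from $\delta$ by $|\delta|-|\alpha|$ steps $\lambda\mapsto\lambda-\beta$ as in Lemma 3.3. Thus, the assertions for different $\alpha$ are equivalent.

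*Step 1.* The bundle $\mathcal L_\delta$ descends to the flag manifold $A$ with $\Delta_A=\{\gamma:\langle\gamma,\delta\rangle>0\}$. We have $\langle\gamma,\delta\rangle=1$ for all $\gamma\in\Delta_A\setminus\{\delta\}$. Write $\Sigma_S$ for the sum of a set $S$ of roots. An irreducible subquotient of $\Omega^p_A\otimes\mathcal L_\delta$ has highest weight $\delta-\Sigma_S$, where $S\subset\Delta_A$ and $|S|=p$. If it contributes the highest weight $\mu$ to $H^q$, then
$$\mu+\rho=w^{-1}\delta+w^{-1}(\rho-\Sigma_S),\qquad\ell(w)=q.$$
The two summands are $\preceq\delta$ and $\preceq\rho$, respectively. Hence $\mu\preceq\delta$, and so $\mu=\delta$ or $\mu=0$.

If $\mu=\delta$, then $w\delta=\delta$ and $\Sigma_S=\rho-w\rho$. Then $\langle\Sigma_S,\delta\rangle=0$, whence $p=0$. For $p=0$, the only cohomology is $H^0(A,\mathcal L_\delta)=\mathfrak g$.

If $\mu=0$, then $\Sigma_S=\delta+\Sigma_\Phi$, where $\Phi=\{\gamma>0:(w\rho,\gamma)<0\}$ has $q$ elements. Since $w\rho=\delta-\Sigma_S+\rho$ is dominant for the Levi subgroup, $\Phi\subset\Delta_A$. Pairing with $\delta$ gives $p+1\ge2+q$.

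By Lemmas 3.2 and 3.3, only adjoint and trivial modules occur in $H^{p,q}(F,\mathcal L_\alpha)$. The adjoint ones occur only for $q=p$, with generating function $t^{|\delta|-|\alpha|}W_\delta(t)$. The trivial ones occur only for $q\le p-1$.

*Step 2.* Let $\beta$ be simple and $\mathcal V=\pi_*\mathcal L_\beta$. Tensoring (2) with $\mathcal L_{\pm\beta}$ gives the exact sequences
$$\cdots\to H^{p,q}(F_\beta,\mathcal V)\to H^{p,q}(F,\mathcal L_\beta)\to H^{p-1,q}(F_\beta)\to\cdots,\tag{3}$$
$$\cdots\to H^{p+1,q+1}(F,\mathcal L_{-\beta})\to H^{p,q}(F_\beta,\mathcal V)\to H^{p+1,q+1}(F_\beta)\to\cdots.\tag{4}$$
Let $q\le p-2$. By Serre duality and Step 1, the first group in (4) has no invariants. Hence $H^{p,q}(F_\beta,\mathcal V)^G=0$, and (3) gives $H^{p,q}(F,\mathcal L_\beta)^G=0$. This proves the first assertion.

*Step 3.* Put $c=\chi(\mathcal L_\beta)$. By Lemma 3.3, it does not depend on the simple root $\beta$. From (3) and (4),
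$$c=\chi(\mathcal V)-\frac{tW(t)}{1+t},\qquad\chi(\mathcal L_{-\beta})=t\chi(\mathcal V)-\frac{W(t)}{1+t}=tc+(t-1)W(t).$$
Lemma 3.3 gives $\chi(\mathcal L_\alpha)=t^{1-|\alpha|}c$ and $\chi(\mathcal L_{-\alpha})=t^{|\alpha|-1}\chi(\mathcal L_{-\beta})$ for $\alpha>0$. The bundle $\mathfrak g\otimes\mathcal O_F$ has $\chi=[\mathfrak g]W(t)$. It is filtered by the $\mathcal L_{\pm\alpha}$ and by $\operatorname{rk}\mathfrak g$ copies of $\mathcal O_F$. Adding up and using (1), we get
$$W(t)\,([\mathfrak g]-E(t))=c\sum_{\alpha>0}\bigl(t^{1-|\alpha|}+t^{|\alpha|}\bigr).$$
Thus, $\chi(\mathcal L_\alpha)$ is proportional to $[\mathfrak g]-E(t)$ over $\mathbb Q(t)$. The coefficient of $[\mathfrak g]$ was found in Step 1. ∎

**3.5. Theorem (The $G$-modules $H^q(M,\Omega^p\otimes\Theta)$).** *Let $M=G/P$ be a flag manifold of type $A$, $D$ or $E$, and put*
$$m(t)=\sum_pm_pt^p=\frac{W_\delta(t)}{W_P(t)}\sum_{\alpha\in\Delta_M}t^{|\delta|-|\alpha|}.$$
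*Then:*

1. *$H^p(M,\Omega^p\otimes\Theta)\simeq\mathfrak g^{\oplus m_p}$;*
2. *$H^{p-1}(M,\Omega^p\otimes\Theta)$ is a trivial $G$-module of dimension $\sum_im_{p-\nu_i}$;*
3. *$H^q(M,\Omega^p\otimes\Theta)=0$ for all other $q$.*

*Proof.* The pull-back of $\Theta$ to $F$ is filtered by the $\mathcal L_\alpha$, $\alpha\in\Delta_M$. Tensor this filtration with $\Omega^p_F$. By Proposition 3.4, a non-zero connecting homomorphism would map a trivial module to a multiple of $\mathfrak g$, which is impossible. So the cohomology is the direct sum of that of the quotients. It remains to apply Lemma 3.2. ∎

**3.6. Example (Grassmannians).** For the Grassmannian of $s$-planes in $\mathbb C^n$, $m(t)$ is the Gaussian binomial coefficient $\binom{n-2}{s-1}_t$. In particular, $H^2(M,\Omega^2\otimes\Theta)\ne0$ if $2\le s\le n-2$ and $n\ge5$, although this group is listed as zero in [16, §5].

For $s=2$ and $n=5$, this can be checked directly. The bundle $\Omega^2\otimes\Theta$ has a summand with highest weight $(1,-1,-1\,|\,2,-1)$. Adding $\rho=(4,3,2,1,0)$ gives $(5,2,1,3,-1)$, which yields $\mathfrak g$ in degree 2.

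We also need to know when certain products are non-zero. For $\alpha\in\Delta_M$, let $Z_\alpha$ be the semisimple subgroup whose roots are those orthogonal to $\alpha$. Then $Y_\alpha=Z_\alpha\cdot o$ is a flag manifold of $Z_\alpha$.

**3.7. Lemma (Products).** *Let $f\in H^{k,k}(M)$. If $f\cdot v=0$ in $H^k(M,\Omega^k\otimes\Theta)$ for all $v\in\mathfrak g$, then $f|_{Y_\alpha}=0$ for all $\alpha\in\Delta_M$.*

*Proof.* The one-parameter subgroup $\alpha^\vee$ fixes $Y_\alpha$ pointwise, so $\Theta|_{Y_\alpha}$ is the direct sum of its weight subbundles. The subbundle of weight 2 is generated by the root vector $e_\alpha$. This vector field does not vanish at $o$ and is $Z_\alpha$-invariant. Hence it spans a trivial direct summand of $\Theta|_{Y_\alpha}$. Restricting $f\cdot e_\alpha$ to $Y_\alpha$ and projecting onto this summand, we obtain $f|_{Y_\alpha}$. ∎

The next corollary is not used later. It corrects the value $H^1(\mathcal T)\simeq\mathfrak g$ given for these cases in [16, §5].

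**3.8. Corollary (Rigid canonical supermanifolds).** *Let $M$ be one of the two exceptional compact Hermitian symmetric spaces, or the spinor variety of $D_k$, $k\ge5$. Then Onishchik's canonical non-split supermanifold with retract $(M,\Omega)$ has $H^1(\mathcal T)=0$.*

*Proof.* We use [16, §§3–4]. The tangent sheaf $\mathcal T_{\rm gr}$ of $(M,\Omega)$ is a sum of two copies of $\Omega\otimes\Theta$. Its sections include the contractions $i(v)$ and Lie derivatives $l(v)$ for $v\in\mathfrak g$, the grading derivation $\varepsilon$, and $d$. There is a spectral sequence with $E_2=H^\bullet(M,\mathcal T_{\rm gr})$ converging to $H^\bullet(\mathcal T)$, and $d_2=[\omega d,\,\cdot\,]$, where $\omega$ spans $H^{1,1}(M)$.

In our cases $m_0=m_1=1$, and 2 is not an exponent. The manifold $Y_\delta$ is $\mathbb P^5$, the quadric of dimension 10, or the spinor variety of $D_{k-2}$. By Lemma 3.7, $\omega^2v\ne0$ for $v\ne0$. Also $\omega^2\cdot\mathrm{id}\ne0$ in $H^2(M,\Omega^3\otimes\Theta)$, since its contraction is a non-zero multiple of $\omega^2$.

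By Theorem 3.5, $H^1(M,\mathcal T_{\rm gr})$ is therefore spanned by $\omega l(\mathfrak g)$, $\omega d$, $\omega i(\mathfrak g)$ and $\omega\varepsilon$. Up to non-zero factors, $d_2$ acts as follows:
$$i(v)\mapsto\omega l(v),\quad\varepsilon\mapsto\omega d,\quad\omega i(v)\mapsto\omega^2l(v),\quad\omega\varepsilon\mapsto\omega^2d.$$
Restricted to functions on $M$, the last two images become $\omega^2v$ and $\omega^2\cdot\mathrm{id}$. So nothing survives in degree 1. ∎

### 3.9. Admissible flags

From now on, $\mathfrak g=\mathfrak{sl}_n$, and $M$ is the manifold of flags of *type* $(n_0,\dots,n_r)$. Here $r\ge1$, and the $n_i\ge1$ are the dimensions of the successive quotients. The type divides $\{1,\dots,n\}$ into $r+1$ blocks. We call it *admissible* if $n\ge5$ and, up to order, it is none of
$$(1,\dots,1),\qquad(1,n-1),\qquad(1,1,n-2).$$
Put $U=H^{1,1}(M)$, so that $\dim U=r$.

**3.10. Proposition (Products in low degrees).** *For an admissible type, the multiplication $S^kU\otimes\mathfrak g\to H^k(M,\Omega^k\otimes\Theta)$ is bijective for $k=0,1$ and injective for $k=2$.*

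*Proof.* The kernel has the form $K_k\otimes\mathfrak g$, where $K_k\subset S^kU$. If $h\in K_1$, then $h^2\in K_2$. Further, $m_0=1$ and $m_1\le(n-3)-(n-1-r)+2=r$. By Theorem 3.5, it suffices to show that $K_2=0$.

In Borel's presentation, $f\in S^2U$ is a quadratic form on $\{x\in\mathbb C^n:\sum x_i=0\}$ that depends only on the sums of the $x_i$ over the blocks. Let $f\in K_2$. Call a pair $\{a,b\}$ an *edge* if $a$ and $b$ lie in different blocks. An edge gives a root $\alpha\in\Delta_M$ with $Z_\alpha=\mathrm{SL}_{n-2}$. By Lemma 3.7, the restriction of $f$ to $\{x_a=x_b=0\}$ is $S_{n-2}$-invariant. Thus, there is a number $c_{ab}$ such that
$$f(e_i-e_j)=c_{ab}\quad\text{for every pair $\{i,j\}$ disjoint from }\{a,b\}.$$

Since $n\ge5$, two edges with a common vertex are disjoint from a common pair. The graph is connected, so all $c_{ab}$ equal one number $c$. A largest block contains a pair $\{i,j\}$, and this pair is disjoint from some edge. Hence $c=f(e_i-e_j)=0$.

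For an admissible type, every edge is disjoint from some other edge. So $f$ vanishes on all the vectors $e_i-e_j$, and $f=0$ by polarization. ∎

## 4. Tangent sheaf of the Π-symmetric flag supermanifold

### 4.1. The supermanifold $X$

The supergroup $\mathbf Q=Q_n(\mathbb C)$ has even part $\mathrm{GL}_n$ and Lie superalgebra $\mathfrak q=\mathfrak{gl}_n\oplus\Pi\mathfrak{gl}_n$, where
$$[x,\Pi y]=\Pi[x,y],\qquad[\Pi x,\Pi y]=xy+yx.$$
Put $\mathfrak v=\mathfrak q/\mathbb C1$.

Fix an admissible type. Let $\mathfrak p_0\subset\mathfrak{gl}_n$ be the corresponding block triangular subalgebra, and $\mathbf P\subset\mathbf Q$ the connected subsupergroup with Lie superalgebra $\mathfrak p=\mathfrak p_0\oplus\Pi\mathfrak p_0$. The *Π-symmetric flag supermanifold* is $X=\mathbf Q/\mathbf P$ (see [15]).

Both components of $\mathfrak q/\mathfrak p$ are isomorphic to $T_oM$. Hence we have $\mathrm{GL}_n$-equivariant isomorphisms
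$$\mathcal J^p/\mathcal J^{p+1}\simeq\Omega^p,\qquad\mathcal J^p\mathcal T/\mathcal J^{p+1}\mathcal T\simeq\Omega^p\otimes\Theta\otimes\mathbb C^{1|1}.\tag{5}$$

The spectral sequence of the first filtration consists of the spaces $H^{k,k}(M)$, of parity $k$. Its differentials preserve parity, so they vanish. Thus, every class in $H^k(X,\mathcal O)$ comes from $H^k(X,\mathcal J^k)$, and taking leading terms gives an isomorphism of rings
$$\bigoplus_kH^k(X,\mathcal O)\simeq\bigoplus_kH^{k,k}(M).\tag{6}$$
In particular, $H^1(X,\mathcal O)=U$ is purely odd and $H^2(X,\mathcal O)$ is purely even. The supergroup $\mathbf Q$ acts trivially on (6), because $\mathrm{GL}_n$ does and the odd elements change parity.

We now use the rational cohomology of algebraic supergroups. For $\mathbf Q$ and $\mathbf P$, it is the Lie superalgebra cohomology relative to a Levi subalgebra of the even part.

**4.2. Lemma (Vanishing).** *We have $H^k(\mathbf P,\mathfrak q/\mathfrak p)=0$ for all $k$, and $H^k(\mathbf Q,\mathfrak v)=0$ for $k\le n-2$.*

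*Proof.* A suitable central element of the Levi subalgebra of $\mathfrak p_0$ has eigenvalues $\le0$ on $\mathfrak p$ and $>0$ on $\mathfrak q/\mathfrak p$. So the first relative cochain complex is zero.

In the second complex, a $k$-cochain is a $\mathrm{GL}_n$-equivariant homogeneous polynomial mapping $\varphi:\mathfrak{gl}_n\to\mathfrak v$ of degree $k$, and $(\partial\varphi)(x)=\pm[\Pi x,\varphi(x)]$. The equivariant polynomial mappings $\mathfrak{gl}_n\to\mathfrak{gl}_n$ form a free module over the invariant polynomials, with basis $1,x,\dots,x^{n-1}$. Hence our complex is a free module with basis
$$\Pi1,\ \Pi x,\ \dots,\ \Pi x^{n-1};\qquad x,\ \dots,\ x^{n-1}.$$
We have $\partial(\Pi x^j)=\pm2x^{j+1}$ and $\partial(x^j)=0$. So the cohomology is a free module on one generator, of degree $n-1$. ∎

The case $k=0$ of the next theorem is due to Onishchik [16] for Grassmannians and to Vishnyakova [19] in general.

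**4.3. Theorem (Cohomology of $\mathcal T$).** *The multiplication $\mu_k:S^kU\otimes\mathfrak v\to H^k(X,\mathcal T)$ is bijective for $k=0,1$ and injective for $k=2$.*

Here $S^kU$ is the ordinary symmetric power of the underlying vector space.

*Proof.* Consider the spectral sequence of the second filtration in (5). By Theorem 3.5, it involves only trivial and adjoint $\mathrm{GL}_n$-modules. Its adjoint part in cohomological degree $k$ is $H^k(M,\Omega^k\otimes\Theta)\otimes\mathbb C^{1|1}$.

Let $\mathfrak v'=\mathfrak g\otimes\mathbb C^{1|1}$ be the adjoint part of $\mathfrak v$. The leading term of $\mu_k$ on $S^kU\otimes\mathfrak v'$ consists of two copies of the mapping in Proposition 3.10. Hence, for $k=0,1$, the whole adjoint part consists of permanent cocycles. Consequently, no differential hits the adjoint part in degrees $k\le2$. It follows that $\mathrm{GL}_n$ acts trivially on $\ker\mu_k$ for $k\le2$, and on $\operatorname{coker}\mu_k$ for $k\le1$.

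These kernels and cokernels are $\mathbf Q$-modules. A non-zero $\mathbf Q$-module with trivial action of $\mathrm{GL}_n$ has a non-zero invariant, because the odd elements act on it by anticommuting operators of square zero. Since $\mathfrak v^{\mathbf Q}=0$, the kernels vanish.

Since $H^1(\mathbf Q,\mathfrak v)=0$, every invariant in $\operatorname{coker}\mu_k$ lifts to an invariant in $H^k(X,\mathcal T)$. It remains to show that $H^k(X,\mathcal T)^{\mathbf Q}=0$ for $k=0,1$.

The groups $H^k(X,\mathcal T)$ are the derived functors of induction from $\mathbf P$ to $\mathbf Q$, applied to $\mathfrak q/\mathfrak p$ (see [4]; algebraic and analytic cohomology agree by (5) and GAGA). So there is a spectral sequence
$$H^a(\mathbf Q,H^k(X,\mathcal T))\Longrightarrow H^{a+k}(\mathbf P,\mathfrak q/\mathfrak p)=0.$$
It gives $H^0(X,\mathcal T)^{\mathbf Q}=0$, whence $H^0(X,\mathcal T)=\mathfrak v$. It then gives $H^1(X,\mathcal T)^{\mathbf Q}\simeq H^2(\mathbf Q,\mathfrak v)=0$. ∎

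## 5. Classification of deformations

### 5.1. The supermanifold $\widetilde X$

For $x\in\mathfrak p_0$, let $\tau_0(x),\dots,\tau_r(x)$ be the traces of the diagonal blocks. The formula $y+\Pi x\mapsto(\tau_1(x),\dots,\tau_r(x))$ defines a homomorphism $\mathbf P\to\mathbb C^{0|r}$. Let $\mathbf P'$ be its kernel, and put $\widetilde X=\mathbf Q/\mathbf P'$. This supermanifold has reduction $M$ and is a principal $\mathbb C^{0|r}$-bundle over $X$. It will play the role of a universal covering.

Let $\mathfrak a$ be the span of the fundamental vector fields $\xi_1,\dots,\xi_r$ of this bundle. The Lie superalgebra $\widetilde{\mathfrak v}=\mathfrak v\oplus\mathfrak a$ acts on $\widetilde X$, and its center is $\mathfrak a$. With a suitable sign of the $\xi_i$, the odd elements of $\widetilde{\mathfrak v}$ that vanish at $o$ form the space
$$\mathfrak s=\Bigl\{\Pi x+\sum_{i=1}^r\tau_i(x)\xi_i:\ x\in\mathfrak p_0\Bigr\}.\tag{7}$$

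The classes $h_1,\dots,h_r$ of this bundle form a basis of $U$. Indeed, their leading terms give the class of the odd tangent bundle of $\widetilde X$ along $M$, regarded as an extension of $\Theta$ by $\mathcal O_M^r$. This homogeneous bundle has fiber $\mathfrak{gl}_n/\ker(\tau_1,\dots,\tau_r)$. It is therefore the Atiyah extension for the determinants of $r$ of the $r+1$ tautological quotients, and their Chern classes form a basis of $U$.

**5.2. Proposition ($\widetilde X$ is rigid).** *We have*
$$H^0(\widetilde X,\mathcal O)=\mathbb C,\quad H^1(\widetilde X,\mathcal O)=0,\quad H^0(\widetilde X,\mathcal T)=\widetilde{\mathfrak v},\quad H^1(\widetilde X,\mathcal T)=0.$$

*Proof.* By Theorem 4.3, Lemma 2.5 applies to $\mathcal T_X$. It also applies to $\mathcal O_X$, since the injectivity of $\mu_2$ implies that of $S^2U\to H^2(X,\mathcal O)$. Now use the sequence $0\to\mathfrak a\otimes\mathcal O\to\mathcal T_{\widetilde X}\to\pi^*\mathcal T_X\to0$. ∎

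### 5.3. A family of quotients

Let $\mathcal K$ be the superscheme of homomorphisms $\mathbb C^{0|r}\to\mathfrak v$. Its points over a supercommutative algebra $R$ are the $r$-tuples of odd elements $B_i\in R\otimes\mathfrak v$ such that $[B_i,B_j]=0$ for all $i,j$. If $R$ is purely even, then $B_i=\Pi b_i$, and we obtain the scheme
$$C_{r,n}=\{(b_1,\dots,b_r)\in\mathfrak{gl}_n^r:\ b_ib_j+b_jb_i\text{ is scalar for all }i,j\}.$$

The odd vector fields $\xi_i+B_i$ on $\widetilde X\times\mathcal K$ supercommute. Let $\mathcal K^\circ\subset\mathcal K$ and $C^\circ\subset C_{r,n}$ be the Zariski open neighborhoods of $0$ over which these fields are linearly independent at all points of $M$. By Subsection 2.4, the quotient by them is a family of supermanifolds over $\mathcal K^\circ$.

For $b\in C^\circ$, let $\mathfrak a_b$ be the span of the $\xi_i+\Pi b_i$, and denote the fiber by $X_b=\widetilde X/\mathfrak a_b$. Thus, $X_0=X$. For $r=1$, the odd tangent bundles of the $X_b$ are among the deformations of $\Theta$ considered in [12].

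**5.4. Theorem (Classification of deformations).** *Let $X$ be a Π-symmetric flag supermanifold of admissible type.*

1. *The family over $\mathcal K^\circ$ is semiuniversal at $0$. Thus, the Kuranishi superspace of $X$ is $(\mathcal K,0)$, and its Kuranishi space is $(C_{r,n},0)$.*
2. *For $b\in C^\circ$, the Lie superalgebra $H^0(X_b,\mathcal T)$ is the centralizer of $\Pi b_1,\dots,\Pi b_r$ in $\mathfrak v$, and $X_b$ is non-split.*
3. *For $b,b'\in C^\circ$, there is an isomorphism $X_b\to X_{b'}$ whose reduction lies in $\mathrm{PGL}_n$ if and only if the tuples $b$ and $b'$ are conjugate.*
4. *For $b$ close to $0$, the classifying morphism from $(C_{r,n},b)$ to the Kuranishi space of $X_b$ is smooth.*

Recall that $\mathrm{PGL}_n$ is the whole automorphism group of $M$, unless $n_i=n_{r-i}$ for all $i$. In that case it has index 2.

*Proof.* (1) Let $f$ be a local function on $X$, and $\theta_i$ local fiber coordinates on $\widetilde X$. To first order in $B$, the function $f-\sum\theta_iB_if$ is killed by all $\xi_j+B_j$. Comparing two charts, we see that the Kodaira–Spencer mapping is $B\mapsto\pm\zeta$, where $\zeta=\sum h_iB_i$. It is bijective by Theorem 4.3.

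Since $\mathfrak v$ acts trivially on $H^\bullet(X,\mathcal O)$, we have
$$[\zeta,\zeta]=\pm\sum_{i,j}h_ih_j[B_i,B_j].$$
As $\mu_2$ is injective, the equation $[\zeta,\zeta]=0$ defines precisely $\mathcal K$. Now apply Lemma 2.3.

(2) Since $H^1(\widetilde X,\mathcal O)=0$, every vector field on $X_b$ lifts to $\widetilde X$. Since $H^0(\widetilde X,\mathcal O)=\mathbb C$, the global vertical fields form $\mathfrak a_b$. So $H^0(X_b,\mathcal T)$ is the quotient by $\mathfrak a_b$ of its normalizer in $\widetilde{\mathfrak v}$. As a vector space, $\widetilde{\mathfrak v}=\mathfrak v\oplus\mathfrak a_b$, and all brackets lie in $\mathfrak v$. This gives the first assertion.

In particular, the even vector fields on $X_b$ act faithfully on $M$. If $X_b$ were split, its grading derivation would contradict this.

(3) Conjugate tuples give isomorphic quotients. Conversely, let $f:X_b\to X_{b'}$ be an isomorphism as in the statement. After conjugating $b'$, we may assume that $f$ is the identity on $M$.

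Every principal $\mathbb C^{0|r}$-bundle over $\widetilde X$ is trivial. Hence $f$ and $f^{-1}$ lift to morphisms $\widetilde X\to\widetilde X$. Such lifts are unique, since $\widetilde X$ has no odd global functions. So they are mutually inverse. The induced automorphism $\varphi$ of $\widetilde{\mathfrak v}$ takes $\mathfrak a_b$ to $\mathfrak a_{b'}$ and preserves $\mathfrak s$.

The automorphism $\varphi$ is trivial on $\widetilde{\mathfrak v}_{\bar0}=\mathfrak{pgl}_n$, which acts faithfully on $M$. By Schur's lemma, $\varphi$ preserves $\mathfrak c=\mathbb C\,\Pi1\oplus\mathfrak a$ and acts on $\Pi\mathfrak{sl}_n$ by a scalar. This scalar is $\pm1$, because $[\Pi\mathfrak{sl}_n,\Pi\mathfrak{sl}_n]\ne0$. The parity automorphism preserves $\mathfrak a_b$ and $\mathfrak s$. Composing with it, we may assume that the scalar is 1.

For $u\in\mathfrak c$, the element $\varphi(u)-u\in\mathfrak c$ then commutes with $\Pi\mathfrak{sl}_n$, so it lies in $\mathfrak a$. By (7), the projection of $\mathfrak s$ to $\mathfrak c$ along $\Pi\mathfrak{sl}_n$ is surjective. Hence $(\varphi-1)\mathfrak c=(\varphi-1)\mathfrak s\subset\mathfrak s\cap\mathfrak a=0$. Thus, $\varphi=\mathrm{id}$ and $b=b'$.

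(4) By (6) and semicontinuity, $H^2(X_b,\mathcal O_{\bar1})=0$ for $b$ close to 0. Let $R'\to R$ be a small extension of ordinary local Artin algebras. Let $b_R$ be an $R$-point of $(C_{r,n},b)$, and $\mathcal X'$ a deformation over $R'$ extending $X_{b_R}$. We must lift $b_R$ to a point that induces $\mathcal X'$.

By the vanishing of $H^2(X_b,\mathcal O_{\bar1})$, the principal bundle $\widetilde X\times\operatorname{Spec}R\to X_{b_R}$ extends to $\mathcal X'$. Since $H^1(\widetilde X,\mathcal T)=0$, the trivialization of its total space extends over $R'$. So $\mathcal X'$ is the quotient of $\widetilde X\times\operatorname{Spec}R'$ by supercommuting fields $\eta_i\in R'\otimes\widetilde{\mathfrak v}_{\bar1}$ that lift the given ones. Their $\mathfrak a$-components form a matrix that reduces to the identity over $R$. Multiplying by its inverse, we bring them to the form $\xi_i+\Pi b_i'$. The tuple $b'$ is the required lift. ∎

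**5.5. Corollary (The Π-symmetric super-Grassmannian).** *Let $n\ge5$ and $2\le s\le n-2$. The Kuranishi space of $\Pi\mathrm{Gr}^{n|n}_{s|s}$ is the germ at $0$ of $\{b\in\mathfrak{gl}_n:b^2\text{ is scalar}\}$. Its irreducible components have dimensions $2k(n-k)+1$, where $0\le k\le n/2$.*

*Proof.* The matrices with $b^2\ne0$ are the non-zero multiples of involutions. They form disjoint irreducible families, indexed by the dimensions $k$ and $n-k$ of the eigenspaces. A matrix of rank $k$ with $b^2=0$ lies in the closure of the $k$-th family. ∎

For $k=0$, the matrix $b$ is scalar, and (7) shows that $X_b$ has retract $(M,\Omega)$. These supermanifolds belong to the one-parameter family of [16].

## 6. Applications to singularities of Kuranishi spaces

We use the following theorem of Vakil [18, Theorem 1.1]. For every scheme of finite type over $\mathbb Q$ with a rational point, there is a smooth projective surface with very ample canonical bundle whose Kuranishi space has the singularity type of that point. We pass from surfaces to sheaves, and then from sheaves to Clifford modules.

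**6.1. Lemma (From surfaces to sheaves).** *Let $Y$ be a smooth projective surface with ample canonical bundle $K_Y$. There is a coherent sheaf $\mathcal F$ of pure dimension 2 on $\mathbb P^4$ such that:*

1. *the deformation spaces of $\mathcal F$ and of $Y$ have the same singularity type;*
2. *no non-zero quadratic form annihilates $\mathcal F$;*
3. *$\operatorname{Ext}^3(\mathcal F,\mathcal F(-2))=0$.*

*Proof.* Let $L=K_Y^k$ with $k\gg0$. Five general sections of $L$ define an immersion $f:Y\to\mathbb P^4$ whose image is smooth except for finitely many transversal double points. Put $\mathcal F=f_*\mathcal O_Y$.

Condition (2) is open in the choice of the sections. It holds for the sections $u^ev^{12-e}$, $e=0,1,3,7,12$, where we take $k$ divisible by 12 and $u,v$ are independent sections of $K_Y^{k/12}$. So it holds for general sections.

Near a double point, $\mathcal F=\mathcal F_1\oplus\mathcal F_2$, where the $\mathcal F_i$ are the structure sheaves of the two branches. The equations of each branch form a regular sequence on the other. So the local $\mathcal Hom$ and $\mathcal Ext^1$ between $\mathcal F_1$ and $\mathcal F_2$ vanish. It follows that $\mathcal Hom(\mathcal F,\mathcal F)=f_*\mathcal O_Y$ and $\mathcal Ext^1(\mathcal F,\mathcal F)=f_*\mathcal N$, where $\mathcal N$ is the normal bundle of $f$.

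The group in (3) is dual to $\operatorname{Ext}^1(\mathcal F,\mathcal F(-3))$, so it suffices to show that $H^1(Y,L^{-3})$ and $H^0(Y,\mathcal N\otimes L^{-3})$ vanish. For $k\gg0$, we have $H^1(Y,L^{-3})=H^1(Y,\Theta_Y\otimes L^{-3})=0$. The Euler sequence then gives $H^0(Y,f^*\Theta_{\mathbb P^4}\otimes L^{-3})=0$, and the normal sequence gives $H^0(Y,\mathcal N\otimes L^{-3})=0$.

It remains to prove (1). By the local vanishing above, the decomposition at a double point lifts uniquely to any infinitesimal deformation of $\mathcal F$. A deformation of the structure sheaf of a branch is locally cyclic, so it is a line bundle on a deformation of this branch. Hence deformations of $\mathcal F$ over an Artin algebra $R$ are the same as triples $(Y_R,f_R,\mathcal M_R)$ deforming $(Y,f,\mathcal O_Y)$.

The morphism $(Y_R,f_R,\mathcal M_R)\mapsto Y_R$ is formally smooth. Indeed, let $Y_{R'}$ extend $Y_R$. The line bundles $\mathcal M_R$ and $f_R^*\mathcal O(1)\otimes K_{Y_R/R}^{-k}$ deform the trivial bundle, so they are exponentials of classes in $H^1(Y_R,\mathfrak m_R\mathcal O)$. These classes extend to $Y_{R'}$, because the cohomology of $\mathcal O_{Y_{R'}}$ is free and commutes with base change [7, Théorème 5.5]. The five sections defining $f_R$ extend because $H^1(Y,L)=0$. ∎

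**6.2. Lemma (From sheaves to Clifford modules).** *For a sheaf $\mathcal F$ as in Lemma 6.1, there are $n\ge8$ and a point of $C_{6,n}$ that has the singularity type of the deformation space of $\mathcal F$.*

*Proof.* Let $S=\mathbb C[z_1,\dots,z_5]$. Replace $\mathcal F$ by a sufficiently high twist, and put $N=\bigoplus_{j\ge0}H^0(\mathcal F(j))$. Then the sheaves $\mathcal F(j)$, $j\ge0$, have no higher cohomology, and $N$ has a linear free resolution [10]. Since $N$ has positive depth, this resolution has the form
$$D:\quad0\to V_4\otimes S(-4)\to\dots\to V_1\otimes S(-1)\to V_0\otimes S.$$

Put $V=\bigoplus V_i$ and $n=\dim V$; we may assume that $n\ge8$. The differential is $b(z)=\sum_{i=1}^5z_ib_i$, where $b_i\in\operatorname{End}V$, and $b(z)^2=0$. Let $b_6$ act on $V_i$ by $(-1)^i$. Then $(b_1,\dots,b_6)\in C_{6,n}$.

Let $C^{\rm odd}\subset C_{5,n}$ be the subscheme of tuples that anticommute with $b_6$. Let $C^{\rm gr}\subset C^{\rm odd}$ be the subscheme of tuples that map each $V_i$ to $V_{i-1}$. We compare the germs of these schemes at our point.

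*Step 1: $C_{6,n}$ and $C^{\rm odd}$.* Let $(b'_1,\dots,b'_6)$ be an infinitesimal deformation of our point. We can write uniquely $b_6'=u\sigma$, where $\sigma^2=1$ and $u$ is a scalar reducing to 1. For $i\le5$, we have $b_i'=b_i''+\lambda_i\sigma$, where $\lambda_i=\frac12(b_i'\sigma+\sigma b_i')$ is a scalar and $b_i''$ anticommutes with $\sigma$. The remaining equations say that $b''$ is a point of $C_{5,n}$. The involution $\sigma$ varies in a smooth conjugacy class. Hence the germ of $C_{6,n}$ is the product of the germ of $C^{\rm odd}$ and a smooth germ.

*Step 2: $C^{\rm odd}$ and $C^{\rm gr}$.* Let $H$ be the centralizer of $b_6$ in $\mathrm{GL}(V)$. We claim that the conjugation morphism $H\times C^{\rm gr}\to C^{\rm odd}$ is smooth at our point.

Take a small extension $R'\to R$ with kernel $I$. It suffices to consider an $R'$-point $b'(z)$ of $C^{\rm odd}$ whose reduction lies in $C^{\rm gr}$. Write $b'(z)^2=q(z)\cdot1$ and $b'=\sum_{j\text{ odd}}b^{(j)}$, where $b^{(j)}$ maps $V_i$ to $V_{i-j}$. The form $q$ and the components $b^{(j)}$ with $j\ne1$ have coefficients in $I$. Comparing components, we get $(b^{(1)})^2=0$ and
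$$b\,b^{(-1)}+b^{(-1)}b=q\cdot1,\qquad b\,b^{(j)}+b^{(j)}b=0\quad(j=\pm3).$$
The first equation says that multiplication by $q$ is null-homotopic on $D$. So $q$ annihilates $N$, and $q=0$ by Lemma 6.1(2).

Thus, for $j\ne1$, the component $b^{(j)}$ is a cocycle of $\operatorname{Hom}_S(D,D)\otimes I$. Its class lies in $\operatorname{Ext}^j_S(N,N)_{1-j}\otimes I$, where the subscript is the internal degree. This group vanishes for $j<0$.

For $j=3$, sheafify $\operatorname{Hom}_S(D,D)(-2)$. Its term of degree $i$ is a sum of copies of $\mathcal O(i-2)$. The only higher cohomology of these terms is $H^4$ for $i\le-3$, which lies in total degree $\le1$. Therefore,
$$\operatorname{Ext}^3_S(N,N)_{-2}=\operatorname{Ext}^3(\mathcal F,\mathcal F(-2))=0.$$

So all these cocycles are coboundaries, and $b'-b^{(1)}=gb-bg$. By the count of degrees, $g$ is a constant matrix with entries in $I$ that commutes with $b_6$. Then $b'=(1+g)\,b^{(1)}(1+g)^{-1}$, which proves the claim.

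*Step 3: $C^{\rm gr}$ and $\mathcal F$.* An $R$-point of the germ of $C^{\rm gr}$ is a deformation $D_R$ of the resolution $D$. It resolves a flat deformation $N_R$ of $N$, with associated sheaf $\mathcal F_R$. By the vanishing of higher cohomology, $N_R=\bigoplus_{j\ge0}H^0(\mathcal F_R(j))$.

If $\mathcal F_{R'}$ extends $\mathcal F_R$, then $\bigoplus_{j\ge0}H^0(\mathcal F_{R'}(j))$ is a flat extension of $N_R$, for the same reason. By flatness, $D_R$ lifts to a graded free resolution of this module, that is, to an $R'$-point of $C^{\rm gr}$. So the morphism from the germ of $C^{\rm gr}$ to the deformation functor of $\mathcal F$ is formally smooth. ∎

**6.3. Theorem (Murphy's law for flag supermanifolds).** *Let $Z$ be a scheme of finite type over $\mathbb Q$, and $z\in Z$ a rational point. There is an $n\ge8$ with the following property. For every supermanifold $X$ of Π-symmetric flags of length 6 in $\mathbb C^{n|n}$, the Kuranishi family of $X$ contains supermanifolds arbitrarily close to $X$ whose Kuranishi spaces have the singularity type of $(Z_{\mathbb C},z)$. The Kuranishi space of $X$ has this singularity type at the corresponding points.*

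*Proof.* By Vakil's theorem and Lemmas 6.1 and 6.2, there are $n\ge8$ and $b\in C_{6,n}$ such that $(C_{6,n},b)$ has the required singularity type. Since $C_{6,n}$ is a cone, the same holds at $tb$ for every $t\ne0$. Every type with seven blocks and $n\ge8$ is admissible. It remains to apply Theorem 5.4(1) and (4) for small $t$. ∎
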